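\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
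\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\title{Large-scale rigidity of quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42, 46L67, 05C25, 20F65}

\begin{document}

\begin{abstract}
We prove that quantum permutations become classical above any sufficiently large scale at which volume is doubling. More precisely, if a connected quantum vertex-transitive graph, finite or infinite and of arbitrary finite degree, satisfies $|B(x,3n)|\leq K|B(x,n)|$ at a single radius $n\geq n_0(K)$, then its quantum automorphisms act classically on a partition into blocks of diameter less than $8n$. This extends to quantum symmetries the structure theorems of Breuillard--Green--Tao and Tessera--Tointon. We deduce in particular that the connected invariant graphs of a non-classical primitive quantum permutation group on $N$ points have diameter $N^{o(1)}$.
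\end{abstract}

\maketitle

\section{Introduction}

The quantum permutation groups $S_N^+$ of S.Z. Wang \cite{Wang} show that a space as simple as a finite set can have genuinely quantum symmetries. Connected spaces behave very differently. D. Goswami and S. Joardar \cite{GJ} proved that compact connected Riemannian manifolds have no quantum isometries, and this was extended to smooth actions in \cite{Goswami} and to geodesic metrics in \cite{CG}. On the other hand, H. Huang \cite{Huang} made $S_N^+$ act on connected spaces by gluing $N$ copies of a space along a closed subset, and A. Freslon, F. Taipe and S. Wang \cite{FTW} showed that this exhausts the classical actions of $S_N^+$. Behind these works lies the expectation, due to Goswami, that all quantum symmetry of classical spaces comes from quantum permutations.

None of this puts any restriction on the quantum permutations themselves. Yet a large finite graph can resemble a connected space as closely as one wishes, and one may ask whether rigidity survives such an approximation. Absence of quantum symmetry is known for special families, such as some circulant graphs of prime order \cite{BBC} or some distance-transitive graphs \cite{Schmidt}, by arguments which use their exact combinatorics. For ordinary symmetries, by contrast, there is a general structure theory which only requires control of the volume of balls. It goes from the theorems of M. Gromov \cite{Gromov} and V. Trofimov \cite{Trofimov} on polynomial growth to those of E. Hrushovski \cite{Hrushovski}, of E. Breuillard, B. Green and T. Tao \cite{BGT} and of R. Tessera and M. Tointon \cite{TT}. The last two need information at one scale only, and therefore also apply to finite graphs. This theory starts from a transitive group, which a quantum vertex-transitive graph need not have \cite{LMR}.

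This paper establishes the quantum version of the one-scale theorem. We show in Theorem~\ref{thm:main} that for every $K$ there is $n_0$ with the following property. If a connected, locally finite, quantum vertex-transitive graph satisfies
\[
|B(x,3n)|\leq K\,|B(x,n)|\qquad\text{for one integer } n\geq n_0,
\]
then its vertices can be partitioned into blocks of diameter less than $8n$ on which every quantum automorphism acts by \emph{commuting} projections. Nothing is assumed about the degree or about the other scales. It follows that the full conclusion of \cite{TT} holds for quantum symmetries: above the scale $O_K(n)$, they act through a group with a nilpotent subgroup of bounded rank, step and index, and with bounded stabilizers (Theorem~\ref{thm:nilpotent}). We deduce that finite quantum vertex-transitive graphs of large diameter have tori as scaling limits, and that invariant graphs of non-classical primitive quantum permutation groups have small diameter. Actions of Huang type show that transitivity is needed, and the order of magnitude of the blocks is optimal. The constant $n_0$ comes from a compactness argument and is not effective.

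The proof of Theorem~\ref{thm:main} cannot use Lie models of approximate groups, since there are no group elements to work with. We use instead an extremal problem for a smoothing operator. Its Euler--Lagrange equation places the vertices, in the limit, inside a finite-dimensional analytic manifold, and this yields a unique continuation principle. Any failure of commutation produces functions supported on the bisector of two vertices, and unique continuation forces such a bisector to be dense. Eventually, we show that pairs with dense bisector can be collapsed without changing the large-scale geometry. This last step is modelled on the lemmas of A. Gleason \cite{Gleason} as they are used in \cite{BGT}. We also borrow the idea of almost periodicity of convolutions \cite{Sanders} and, from \cite{KP}, the idea that homogeneity and Noetherianity combine well. The operators attached to a base point in Lemma~\ref{lem:transfer} form a Terwilliger algebra; see \cite{Marashdeh} for another use of such algebras in quantum rigidity.

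The paper is organized as follows. Section~\ref{sec:prelim} collects basic facts on quantum automorphisms. In Section~\ref{sec:model} we build the analytic model of a doubling graph, and in Section~\ref{sec:rigidity} we use it to prove the main theorem. Section~\ref{sec:further} contains consequences and examples.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple, connected and locally finite. We write $V$ for the vertex set of a graph $\Pi$, $d$ for its distance, $B(x,r)$ for its closed balls and $e_x$ for the indicator function of $x\in V$.

\subsection{Quantum automorphisms}

A \emph{magic unitary} is a family $u=(u_{xy})_{x,y\in V}$ of projections on a Hilbert space $H$ whose rows and columns sum strongly to $1$. It defines a unitary operator $U$ on $\ell^2(V)\otimes H$.

\begin{de}
A magic unitary is a \emph{quantum automorphism} of $\Pi$ if $u_{xx'}u_{yy'}=0$ whenever exactly one of $(x,y)$ and $(x',y')$ is an edge. The graph is \emph{quantum vertex-transitive} if for all $x,x'\in V$ there is a quantum automorphism with $u_{xx'}\neq0$.
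\end{de}

Quantum automorphisms are the representations of the function algebra of the quantum automorphism group of $\Pi$, defined in \cite{Banica} for finite graphs and in \cite{RV} in general. In particular, if a compact quantum group acts ergodically on a finite set, then any connected graph that it preserves is quantum vertex-transitive. For $f\in\ell^\infty(V)$ we set
\[
\alpha(f)(y)=\sum_{y'\in V}u_{yy'}f(y').
\]
For each $y$, this is a normal unital $*$-homomorphism in $f$. From now on, $\Pi$ is quantum vertex-transitive.

\subsection{Invariant kernels}

Consider the equivalence relation on $V\times V$ generated by declaring $(x,y)$ and $(x',y')$ equivalent if $u_{xx'}u_{yy'}\neq0$ for some quantum automorphism. Its classes are the quantum orbitals of \cite{LMR}. We call them \emph{types} and write $t(x,y)$ for the type of $(x,y)$. A kernel $\F:V\times V\to\C$, or a relation on $V$, is \emph{invariant} if it only depends on the type. For kernels, this means that
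\begin{equation}\label{eq:invariant}
\F(x,y)\,u_{xx'}u_{yy'}=\F(x',y')\,u_{xx'}u_{yy'}
\end{equation}
for all quantum automorphisms. We denote by $\M$ the set of invariant kernels of \emph{finite range}, that is, vanishing when $d(x,y)$ is large. They act on functions as matrices.

\begin{lem}\label{lem:kernels}
The distance is invariant, the diagonal is a type, and every type occurs as $t(x,y)$ with $x$ prescribed. Invariant kernels are stable under transposition and under multiplication by elements of $\M$. Moreover, $\M$ is a $*$-algebra of bounded operators commuting with $U$.
\end{lem}

\begin{proof}
Assume $u_{xx'}u_{yy'}\neq0$. Inserting $1=\sum_{z'}u_{zz'}$ for each $z$ on a geodesic from $x$ to $y$ gives $d(x',y')\leq d(x,y)$, and equality follows by symmetry. The next two claims follow from transitivity and from $u_{xx'}=\sum_{y'}u_{xx'}u_{yy'}$. For transposition, take adjoints. If $\F\in\M$ and $\chi$ is invariant, then
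\[
(\F\chi)(x,y)u_{xx'}u_{yy'}=\sum_{z,z'}\F(x,z)\chi(z,y)u_{xx'}u_{zz'}u_{yy'}=(\F\chi)(x',y')u_{xx'}u_{yy'}
\]
by \eqref{eq:invariant}. In particular the row and column sums of $|\F|$ are constant, so that $\F$ is bounded. Summing \eqref{eq:invariant} over $y$ and $x'$ gives $\F U=U\F$.
\end{proof}

Thus, the number of vertices $z$ with prescribed types $t(x,z)$ and $t(z,y)$ is finite and only depends on $t(x,y)$. We will use this constantly. For instance, $v(r)=|B(x,r)|$ does not depend on $x$, and inner products between rows of elements of $\M$ form invariant kernels.

Let $k(x,y)$ be the number of $y'$ with $t(x,y')=t(x,y)$, and set $\Delta(x,y)=k(x,y)/k(y,x)$. If $V$ is finite then $\Delta=1$, and the reader who is only interested in that case may ignore $\Delta$ throughout.

\begin{lem}\label{lem:modular}
We have $\Delta(x,y)\Delta(y,z)=\Delta(x,z)$. If $\F\in\M$ is supported on pairs with $\Delta=1$, then $(\F\chi)(x,x)=(\chi\F)(x,x)$ for all $\chi\in\M$.
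\end{lem}

\begin{proof}
Among the triples having the same three types as $(x,y,z)$, let $k_x$ count those with first entry $x$, and define $k_y,k_z$ likewise. Then $k_x=k(x,y)j$ and $k_y=k(y,x)j$, where $j$ counts those beginning with $(x,y)$. Hence $\Delta(x,y)=k_x/k_y$, and similarly for the other pairs. For the second claim, group the terms of both sums by type.
\end{proof}

The next lemma allows us to move an inequality from one base point to all the others.

\begin{lem}\label{lem:transfer}
Let $T_z$ be a fixed polynomial expression in elements of $\M$ and in operators of multiplication by rows $\chi(z,\cdot)$ of bounded invariant kernels. If $T_o\geq0$ for one vertex $o$, then $T_z\geq0$ for all $z$.
\end{lem}

\begin{proof}
Choose $u$ with $u_{zo}\neq0$ and set $X=(1\otimes u_{zo})U$. By \eqref{eq:invariant} and Lemma~\ref{lem:kernels}, $(T_z\otimes1)X=X(T_o\otimes1)$. Therefore $T_z\otimes u_{zo}=X(T_o\otimes1)X^*\geq0$.
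\end{proof}

\subsection{Blocks and invariant algebras}

A \emph{block system} is an invariant equivalence relation $N$, and its classes are called \emph{blocks}. If they are finite, then they have the same size and the operator $E_N$ of averaging over blocks belongs to $\M$. Since it commutes with $U$, the projection $u_{xB}=\alpha(\one_B)(x)$ only depends on the block $A$ of $x$, and these projections form a magic unitary $(u_{AB})$ on $V/N$. We say that $u$ \emph{acts classically} on the blocks if they pairwise commute.

An \emph{invariant subspace} is a closed subspace of $\ell^2(V)$ stable under $\M$. Its orthogonal complement is then invariant too. An \emph{invariant algebra} is a unital von Neumann subalgebra $\CC\subset\ell^\infty(V)$ stable under $\M$. It consists of the functions which are constant on the \emph{cells} of some partition of $V$. The space $\CC_2=\CC\cap\ell^2(V)$ is an invariant subspace, and it is orthogonal to $e_y-e_{y'}$ whenever $y,y'$ lie in the same cell. For any von Neumann algebra $\A\subset B(H)$,
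\[
\CC(\A)=\{f\in\ell^\infty(V)\mid \alpha(f)(y)\in\A\text{ for all }y\in V\}
\]
is an invariant algebra, because $\alpha(\F f)=\F\alpha(f)$ for $\F\in\M$.

\section{Doubling graphs: the analytic model}\label{sec:model}

We now fix $K\geq1$ and assume that $v(3n)\leq Kv(n)$. We give each vertex the mass $1/v(n)$, and all integrals, norms and inner products on $\ell^2(V)$ refer to this measure. We also set
\[
\theta=\frac1{5K^2},\qquad\kappa=\frac1{50K^3}.
\]
The following elementary fact will be used several times. The image of the unit ball under an operator of Hilbert--Schmidt norm at most $C$ is covered by a number of $r$-balls which only depends on $C$ and $r$.

\subsection{A smoothing operator}

Let $P\in\M$ be the symmetric Markov matrix proportional to $(1-d(x,y)/2n)_+$, and let $\psi=P^2$. We set $\psi_x=v(n)\psi(x,\cdot)$, so that $(\psi f)(x)=\langle\psi_x,f\rangle$. This function is non-negative, has integral $1$ and vanishes at distance at least $4n$ from $x$. Its norm $a$ does not depend on $x$, and we write $\widehat\psi_x=\psi_x/a$.

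\begin{lem}\label{lem:psi}
The following hold.
\begin{enumerate}
\item $v(jn)\leq K^{j-2}v(n)$ for all integers $j\geq3$.
\item $\psi_x\leq2$, $K^{-2}\leq a^2\leq2$ and $\|\psi_x-\psi_y\|\leq\sqrt{2K}\,d(x,y)/n$.
\item For every $\eta>0$, the set of $y$ with $\langle\widehat\psi_x,\widehat\psi_y\rangle\geq1-\eta$ has measure at least $c(K,\eta)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in B(x,r+2n)$, there are at least $v(n)$ vertices $y$ with $d(x,y)\leq r+n$ and $d(y,z)\leq3n$, namely those within $n$ of a suitable point of a geodesic. Hence $v(r+2n)v(n)\leq v(r+n)v(3n)$, which gives (1).

The functions $P_x=v(n)P(x,\cdot)$ are bounded by $2$, are supported on sets of measure at most $K$, and satisfy $|P_x-P_y|\leq d(x,y)/n$. Since $\psi_x=P(P_x)$ is supported on a set of measure at most $K^2$, we get (2).

For $y\in B(x,n)$, the vector $\psi_y$ is the image of $P_y$ under $P\one_{B(x,3n)}$, an operator of Hilbert--Schmidt norm at most $\sqrt{2K}$. These vectors are thus covered by boundedly many small balls, one of which contains $\psi_y$ for a set of $y$ of measure bounded below. This proves (3) for one vertex $x$, hence for all by invariance.
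\end{proof}

We can already define the partition which will appear in the main theorem.

\begin{lem}\label{lem:canonical}
There is a block system $N_\psi$ with blocks of diameter less than $8n$ such that
\begin{enumerate}
\item $E_{N_\psi}$ commutes with $\M$;
\item if an invariant algebra $\CC$ satisfies $\dist(\widehat\psi_w,\CC_2)\leq2\kappa$ for all $w\in V$, then it contains the indicator functions of all the blocks.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the spectral projection of $\psi$ for $[\theta,1]$. Its matrix is invariant because those of the powers of $\psi$ are. Thus $Qe_x=Qe_y$ defines a block system $N_0$. Since $\psi\geq0$, we have $\|(1-Q)\psi_x\|^2\leq\theta\psi_x(x)\leq2\theta$. If $(x,y)\in N_0$, it follows that $\langle\psi_x,\psi_y\rangle\geq a^2-4\theta>0$, so that $d(x,y)<8n$.

Let $N_{j+1}$ consist of the pairs $(x,y)\in N_j$ such that the rows $x$ and $y$ of $\F E_{N_j}$ coincide for all $\F\in\M$. This is a decreasing sequence of block systems with finite blocks, so that it stabilizes at some $N_\psi$. The range of $E_{N_\psi}$ is stable under $\M$, which gives (1).

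Let $\CC$ be as in (2), and let $y,y'$ lie in the same cell. Then $\psi_y-\psi_{y'}$ is orthogonal to $\CC_2$, hence has norm at most $4\kappa a$. In particular the supports of $\psi_y$ and $\psi_{y'}$ meet, so that the cells are finite, and $\|\psi_y-\psi_{y'}\|_1\leq8K\kappa$. The projection $E$ onto $\CC_2$ is the average over cells and commutes with $\psi$. The matrix $(1-E)\psi$ is therefore symmetric, with absolute row sums at most $8K\kappa<\theta$. Its norm is less than $\theta$, whence $Q\leq E$. Consequently, each cell is contained in a block of $N_0$. If $\CC$ contains $\one_A$ for all blocks $A$ of $N_j$, then it contains all the $\F\one_A$, so that each cell is contained in a block of $N_{j+1}$. We conclude by induction.
\end{proof}

\subsection{An extremal kernel}

Until the proof of Theorem~\ref{thm:main}, we consider a sequence of graphs $\Pi_i$ as above, with the same $K$ and with $n_i\to\infty$, together with a free ultrafilter. The index $i$ is omitted, and statements are meant to hold for almost all $i$. A \emph{constant} is independent of $i$. We write $o(1)$ for a quantity which tends to $0$ along the ultrafilter, uniformly in all the vertices and kernels involved.

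\begin{prop}\label{prop:extremal}
There are a constant even integer $p\geq4$, a number $\mu$ lying between two positive constants, and a non-negative element of $\M$ whose rows $g_x$ are unit vectors, such that
\begin{enumerate}
\item $\|g_x-\Phi(g_x)\|=o(1)$, where $\Phi(f)=\mu^{-1}\psi\big((\psi f)^{p-1}\big)$;
\item each $g_x$ is within $\kappa$ of some $\widehat\psi_w$;
\item for every $r>0$ there is a constant $\nu(r)$ such that, for every $w$, the rows $g_x$ lying within $3\kappa$ of $\widehat\psi_w$ are covered by $\nu(r)$ sets of diameter at most $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x$, and let $H_x$ be the space of real functions in $\ell^2(V)$ whose value at $y$ only depends on $t(x,y)$. It is stable under $\psi$ and under pointwise products. Let $\mu$ be the supremum of $J(f)=\int(\psi f)^p$ on the unit sphere of $H_x$. For $f$ in this sphere,
\begin{equation}\label{eq:J}
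J(f)\leq\|\psi f\|_\infty^{p-2}\leq a^{p-2}.
\end{equation}
Set $\eta=\kappa^2/4$. By Lemma~\ref{lem:psi}, $\mu\geq J(\widehat\psi_x)\geq c(K,\eta)((1-\eta)a)^p$. We can therefore choose $p$, depending only on $K$, such that
\[
\mu\geq2\big((1-2\eta)a\big)^{p-2}\quad\text{and}\quad(p-1)(4\kappa)^{p-2}\leq1/2.
\]
Pick a finitely supported unit vector $g_x\in H_x$ with $J(g_x)=\mu-o(1)$. Replacing it by its absolute value, we may assume $g_x\geq0$. It is the row at $x$ of a unique element of $\M$, and by invariance it is enough to check (1) and (2) at $x$.

We have $\Phi(g_x)\in H_x$, and H\"older's inequality gives $\langle\Phi(g_x),f\rangle\leq1$ for all unit vectors $f\in H_x$. Thus $\|\Phi(g_x)\|\leq1$, while $\langle\Phi(g_x),g_x\rangle=1-o(1)$. This proves (1). By \eqref{eq:J}, there is $w$ with $\langle\widehat\psi_w,g_x\rangle\geq1-2\eta$, which is (2).

For (3), write $\Phi=\Phi'+\Phi''$ by cutting $(\psi f)^{p-1}$ into its restrictions to $B(w,8n)$ and to the complement. If $\|f-\widehat\psi_w\|\leq3\kappa$, then $|\psi f|\leq3\kappa a$ outside $B(w,8n)$. By our choice of $p$, the map $\Phi''$ is $\frac12$-Lipschitz on the set of such $f$. For two rows in this set, (1) therefore gives
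\[
\|g_x-g_y\|\leq2\|\Phi'(g_x)-\Phi'(g_y)\|+o(1).
\]
We conclude because $\psi\one_{B(w,8n)}$ has bounded Hilbert--Schmidt norm and $\|(\psi g_x)^{p-1}\|$ is bounded.
\end{proof}

\begin{rem}
We do not claim that the vertex $w$ in (2) is close to $x$, nor that $g_x$ and $g_y$ are close when $x$ and $y$ are adjacent. The rows define a second geometry on $V$, and we will only return to the first one in Lemma~\ref{lem:dense}.
\end{rem}

Let $G\in\M$ be the operator $(Gf)(x)=\langle g_x,f\rangle$, so that $g_x$ is a multiple of $G^*e_x$. We consider the invariant pseudo-metric
\[
\varrho(x,y)=\|g_x-g_y\|,
\]
and denote by $D(x,r)$ its closed balls. For $r\leq2\kappa$ these are finite, of cardinality $m(r)$ independent of $x$. By (2) and (3), the ball $D(x,2\kappa)$ is covered by $\nu(r)$ sets of diameter at most $r$, hence $m(2\kappa)\leq\nu(r)m(r)$.

\subsection{Unique continuation}

Given $R\leq\kappa/5$, we set $m=m(10R)$ and define, for a finite set $Y\subset V$,
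\[
q_Y(h)=\frac1m\sum_{w\in Y}|\langle g_w,h\rangle|^2 .
\]
This is the quadratic form of a positive multiple of $G^*\one_YG$. Averaging over a small ball shows that
\begin{equation}\label{eq:average}
|\langle g_w,h\rangle|\leq r+\big(\nu(r)\,q_Y(h)\big)^{1/2}\qquad\text{if }D(w,r)\subset Y\text{ and }\|h\|\leq1.
\end{equation}

\begin{prop}\label{prop:UC}
There are constants $R\in(0,\kappa/5]$ and $c_0>0$ with the following properties.
\begin{enumerate}
\item For all $r,\eta>0$ there is a constant $\delta>0$ such that, for all $z\in V$ and $\|h\|\leq1$,
\[
|Gh|\leq\delta\text{ on }D(z,r)\quad\Longrightarrow\quad|Gh|\leq\eta\text{ on }D(z,5R).
\]
\item If $\varrho(y,y')\leq R$, then $q_{D(y,R/4)}(g_y-g_{y'})\geq c_0\varrho(y,y')^2-o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf H$ be the ultraproduct of the real Hilbert spaces $\ell^2(V_i)$, and let $\mathbf X\subset\mathbf H$ consist of the classes of all sequences $(g_{x_i})_i$. Fix base vertices $o=o_i$, and let $\mathbf g\in\mathbf X$ be the corresponding point. The maps $\Phi$ are homogeneous polynomials with bounded norms, so that they define a continuous polynomial map $\boldsymbol\Phi$ on $\mathbf H$. It fixes $\mathbf X$ pointwise. The derivatives
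\[
h\mapsto(p-1)\mu^{-1}\psi\big((\psi g_o)^{p-2}\,\psi h\big)
\]
are self-adjoint with bounded Hilbert--Schmidt norms, hence $D\boldsymbol\Phi(\mathbf g)$ is self-adjoint and compact.

Let $\mathbf N$ be the finite-dimensional kernel of $1-D\boldsymbol\Phi(\mathbf g)$. We solve the component in $\mathbf N^\perp$ of the equation $\mathbf f=\boldsymbol\Phi(\mathbf f)$ by the analytic implicit function theorem. This gives a closed cube $I\subset\mathbf N$ centered at $0$ and a map $\Theta$, real-analytic near $I$, with $\Theta(0)=\mathbf g$ and $\Theta(\xi)\in\mathbf g+\xi+\mathbf N^\perp$. The set $\Theta(I)$ contains all the fixed points close enough to $\mathbf g$.

Let $\mathbf X_r$ be the open ball of radius $r$ around $\mathbf g$ in $\mathbf X$. By a theorem of Frisch \cite[Th\'eor\`eme I.9]{Frisch}, the ring of germs along $I$ of real-analytic functions is Noetherian. The ideals of functions vanishing on $\Theta^{-1}(\mathbf X_r)$ increase as $r$ decreases, hence are constant for small $r$. Applying this to the functions $\langle\Theta(\cdot),\mathbf h\rangle$, we find $r_0>0$ such that $\mathbf X_{r_0}\subset\Theta(I)$ and such that the closed linear span $\mathbf S$ of $\mathbf X_r$ is the same for all $r\leq r_0$. We choose $R\leq\kappa/5$ with $10R<r_0$.

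To prove (1), we may assume $r,\eta\leq R$. Let $\eta_1>0$. The set $\mathbf X_{r_0}$ is totally bounded and contained in the closed span of $\mathbf X_{r/2}$. There is therefore a constant $C$ such that every $g_y$ with $y\in D(o,10R)$ is within $\eta_1$ of a linear combination of rows $g_w$ with $w\in D(o,r/2)$, the absolute values of the coefficients summing to at most $C$. Using \eqref{eq:average} with the radius $\min(r/2,\eta_1/C)$, we get a constant $C'$ such that
\[
q_{D(o,10R)}(h)\leq8\eta_1^2\|h\|^2+C'q_{D(o,r)}(h)\qquad\text{for all }h.
\]
By Lemma~\ref{lem:transfer}, this holds with any vertex $z$ in place of $o$. If $\|h\|\leq1$ and $|Gh|\leq\delta$ on $D(z,r)$, then \eqref{eq:average} bounds $|Gh|$ on $D(z,5R)$ by
\[
\eta/2+\nu(\eta/2)^{1/2}(8\eta_1^2+C'\delta^2)^{1/2}.
\]
It remains to choose $\eta_1$ and then $\delta$ small enough.

Both sides of (2) only depend on $t(y,y')$, so that we may take $y=o$. Let $\mathbf q$ be the limit of the forms $q_{D(o,R/4)}$. If $\mathbf q(\mathbf h)=0$, then $\mathbf h$ is orthogonal to $\mathbf X_{R/8}$ by \eqref{eq:average}. Hence $\mathbf q$ is positive definite on $\mathbf S$. The vectors $(\mathbf f-\mathbf g)/\|\mathbf f-\mathbf g\|$ with $\mathbf f\in\mathbf X_{r_0}\setminus\{\mathbf g\}$ belong to $\mathbf S$. They form a relatively compact set, because $\Theta$ is $C^1$ on $I$ and $\|\Theta(\xi)-\Theta(0)\|\geq\|\xi\|$. Thus $\mathbf q$ has a positive lower bound $c_0$ on them. Taking for each $i$ the worst vertex $y'$ gives (2).
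\end{proof}

\section{Doubling graphs: rigidity}\label{sec:rigidity}

We keep the notations of Section~\ref{sec:model}. For $A\subset V$, we write $D(A,r)$ for the union of the balls $D(x,r)$ with $x\in A$. The distance $\varrho(A,B)$ between two sets is the least distance between their points.

\subsection{Collapsing small blocks}

The analytic model only controls what happens up to errors $o(1)$, while commutation is an exact property. The next proposition bridges this gap. It says that after collapsing some very small blocks, an invariant subspace which approximates the rows near a block separates that block exactly from the others.

\begin{prop}\label{prop:gleason}
There are a constant $\eps\in(0,R/30]$ and a block system $N$, whose blocks are finite, have $\varrho$-diameter $o(1)$ and satisfy $\Delta=1$, with the following property. Let $A,B$ be blocks with $\Delta=1$ on $A\times B$, and let $\LL$ be an invariant subspace. If
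\[
\dist(g_w,\LL)\leq\eps\ \text{ for all }w\in D(A,R)\qquad\text{and}\qquad\one_A-\one_B\perp\LL,
\]
then $A=B$.
\end{prop}

\begin{proof}
We split the proof into three steps.

\emph{Step 1: two ways of measuring dispersion.} Let $\Gamma(x,y)=\langle g_x,g_y\rangle=1-\varrho(x,y)^2/2$. Set $\ell=1-R^2/8$ and $\Gamma'=(\Gamma-\ell)_+$, so that $\Gamma'(x,y)>0$ exactly when $\varrho(x,y)<R/2$. We claim that for some constant $c_1>0$ and all $y,y'$,
\begin{equation}\label{eq:truncated}
\frac1m\sum_w\big(\Gamma'(y,w)-\Gamma'(y',w)\big)^2\geq c_1\varrho(y,y')^2-o(1).
\end{equation}
If $\varrho(y,y')\leq R/8$, the difference equals $\langle g_w,g_y-g_{y'}\rangle$ on $D(y,R/4)$ and Proposition~\ref{prop:UC}(2) applies. Otherwise, the difference is at least $R^2/256$ on $D(y,R/32)$, and $\varrho\leq2$. This proves the claim.

For a Markov matrix $M\in\M$, we consider the barycenters $b_x^M=\sum_yM(x,y)g_y$. With $\Xi(s)=(s-\ell)_+^2$, we set
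\[
\sigma(M)=1-\|b_x^M\|^2,\qquad\tau(M)=\frac1m\sum_w\Big(\Xi\big(\Gamma(x,w)\big)-\Xi\big(\langle b_x^M,g_w\rangle\big)\Big).
\]
These numbers do not depend on $x$. Let $y,y'$ be independent with law $M(x,\cdot)$. Then $\sigma(M)=\frac12\mathbb E\varrho(y,y')^2$. Moreover, $\sum_w\Xi(\Gamma(y,w))$ does not depend on $y$, and $(\langle b_x^M,g_w\rangle-\ell)_+\leq\mathbb E\Gamma'(y,w)$. Therefore
\begin{equation}\label{eq:tausigma}
\tau(M)\geq\frac1m\sum_w\operatorname{Var}\Gamma'(y,w)\geq c_1\sigma(M)-o(1)
\end{equation}
by \eqref{eq:truncated}.

\emph{Step 2: the block system.} Call $M$ \emph{admissible} if it is positive as an operator, is supported on pairs with $\Delta=1$, and satisfies $\tau(M)\leq\frac{c_1}2\sigma(M)$. By \eqref{eq:tausigma}, we then have $\sigma(M)=o(1)$.

We also need to know that the mass of $M(x,\cdot)$ is concentrated near $x$. By Lemma~\ref{lem:modular}, $(L^2\Gamma)(x,x)=(L\Gamma L)(x,x)\geq0$ for every real polynomial $L$ in $M$. As $M-M^2$ is a norm limit of such squares, we get $(M\Gamma)(x,x)\geq(M^2\Gamma)(x,x)=\|b_x^M\|^2$. Hence, for admissible $M$,
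\begin{equation}\label{eq:nodrift}
\|b_x^M-g_x\|^2\leq\sum_yM(x,y)\varrho(x,y)^2=2-2(M\Gamma)(x,x)\leq2\sigma(M)=o(1).
\end{equation}

Consider the block systems $N$ with finite blocks for which $E_N$ is admissible. The trivial system is one of them. By \eqref{eq:nodrift}, each vertex is within $o(1)$ of more than half of its block, so that the blocks have $\varrho$-diameter $o(1)$. There are finitely many such systems because $D(x,R)$ is finite, and we choose a maximal one $N$. We also fix $\eps\leq R/30$ with $4\eps^2\leq c_1$.

\emph{Step 3: separation.} Assume that $A\neq B$ and $\LL$ are as in the statement, and pick $x_A\in A$ and $x_B\in B$. If $M\in\M$ is a symmetric Markov matrix with $M=ME_N$, then $b^M_{x_A}-b^M_{x_B}$ is a multiple of $G^*M(\one_A-\one_B)$, hence is orthogonal to $\LL$. Thus, for $(y,y')=(x_A,x_B)$,
\begin{equation}\label{eq:negligible}
|\langle g_w,b_y^M-b_{y'}^M\rangle|\leq\eps\,\|b_y^M-b_{y'}^M\|\qquad\text{for all }w\in D(y,R).
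\end{equation}
By invariance, \eqref{eq:negligible} holds for all pairs $(y,y')$ of type $t(x_A,x_B)$. Taking $M=E_N$ and $w=y$ gives $\varrho(y,y')^2\leq2\eps\varrho(y,y')+o(1)$, so that these pairs satisfy $\varrho(y,y')\leq R/10$.

Let $W_0$ be the simple random walk along the pairs of type $t(x_A,x_B)$ or $t(x_B,x_A)$, and set
\[
W=\tfrac12E_N(1+W_0)E_N,\qquad M_j=W^jE_N\quad(j\geq0).
\]
These Markov matrices are positive operators supported on pairs with $\Delta=1$. We show by induction that $M_j$ is admissible, the case $j=0$ being known. Write $b_y=b_y^{M_j}$, which only depends on the block of $y$. Let $y$ have law $W(x,\cdot)$ and set $\mathcal E=\mathbb E\|b_y-b_x\|^2$. Then $b_x^{M_{j+1}}=\mathbb Eb_y$. Since $y$ lies in the block of $x$ with probability at least $1/2$, we have $\|\mathbb E(b_y-b_x)\|^2\leq\mathcal E/2$. Therefore
\[
\sigma(M_{j+1})-\sigma(M_j)=\mathbb E\|b_y\|^2-\|\mathbb Eb_y\|^2\geq\mathcal E/2.
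\]
On the other hand,
\[
\tau(M_{j+1})-\tau(M_j)=\frac1m\sum_w\Big(\mathbb E\,\Xi\big(\langle b_y,g_w\rangle\big)-\Xi\big(\mathbb E\langle b_y,g_w\rangle\big)\Big).
\]
We always have $\varrho(x,y)\leq R/10+o(1)$. If $\varrho(x,w)>4R/5$, then \eqref{eq:nodrift} gives $\langle b_y,g_w\rangle\leq\Gamma(y,w)+o(1)\leq\ell$, and the corresponding term vanishes. There are at most $m$ other terms. As $\Xi'$ is $2$-Lipschitz, each of them is at most $\mathbb E\langle b_y-b_x,g_w\rangle^2$, which is at most $\eps^2\mathcal E$ by \eqref{eq:negligible}. Thus
\[
\tau(M_{j+1})-\tau(M_j)\leq\eps^2\mathcal E\leq\frac{c_1}2\big(\sigma(M_{j+1})-\sigma(M_j)\big),
\]
and $M_{j+1}$ is admissible.

Let $N'$ be the block system generated by the support of $W$. If its blocks were infinite, then $M_j$ would tend strongly to $0$. This is impossible, since by \eqref{eq:nodrift} it gives mass at least $1/2$ to the finite set $D(x,R)$. The blocks are therefore finite and $M_j\to E_{N'}$, so that $E_{N'}$ is admissible. This contradicts the maximality of $N$.
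\end{proof}

From now on, blocks are those of $N$ unless otherwise stated.

\begin{cor}\label{cor:algebra}
Let $\CC$ be an invariant algebra and let $A$ be a block. If $\dist(g_w,\CC_2)\leq\eps$ for all $w\in D(A,R)$, then $\one_A\in\CC$.
\end{cor}

\begin{proof}
Let $y\in A$ and $y'$ lie in the same cell, and let $B$ be the block of $y'$. The vector $\one_A-\one_B$ is a multiple of $E_N(e_y-e_{y'})$, hence is orthogonal to $\CC_2$. Since $\CC_2\neq0$, there is a finite cell $Y$, and $(\F\one_Y)(y)=(\F\one_Y)(y')$ for all $\F\in\M$. Taking for $\F$ the kernel $\Delta$ cut off at a large distance gives $\Delta(y,y')=1$ by Lemma~\ref{lem:modular}. By Proposition~\ref{prop:gleason}, $A=B$. Thus $A$ is a union of cells.
\end{proof}

\subsection{Local commutation}

We now fix a quantum automorphism $u=u_i$ of each graph.

\begin{prop}\label{prop:local}
If $A,A'$ are blocks with $\varrho(A,A')\leq R$, then $u_{zA}$ and $u_{yA'}$ commute for all $y,z\in V$.
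\end{prop}

\begin{proof}
Let $T$ be the positive operator of finite rank with quadratic form $q_{D(A,3R)}$. Set $\lambda=\eps^2/(4\nu(\eps/2))$, and let $F$ be the span of the eigenvectors of $T$ with eigenvalue at least $\lambda$. By \eqref{eq:average} applied to unit vectors orthogonal to $F$,
\begin{equation}\label{eq:F}
\dist(g_w,F)\leq\eps\qquad\text{for all }w\in D(A,5R/2).
\end{equation}
We will show that $\alpha(f)(y)$ commutes with $u_{zA}$ for all $f\in F$ and $y,z\in V$.

Fix $z$ and a block $B\neq A$, and consider the closed subspace
\[
\mathcal Z=\{f\in\ell^2(V)\mid u_{zA}\,\alpha(f)(y)\,u_{zB}=0\text{ for all }y\in V\}.
\]
It is stable under $\M$. Call an invariant kernel $\chi$ \emph{saturated} if the row $\chi(x,\cdot)$ only depends on the block of $x$. For such a kernel, \eqref{eq:invariant} gives
\begin{equation}\label{eq:saturated}
\chi(A,w)\,u_{zA}u_{yw}=\chi(z,y)\,u_{zA}u_{yw},\qquad\chi(B,w)\,u_{yw}u_{zB}=\chi(z,y)\,u_{yw}u_{zB}.
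\end{equation}
The first equality shows that $\mathcal Z$ is stable under multiplication by $\one_{D(A,3R)}$, hence under $T$. Let us define the \emph{bisector} of $A$ and $B$ as
\[
Y=\{w\in V\mid\chi(A,w)=\chi(B,w)\text{ for all saturated }\chi\}.
\]
The two equalities in \eqref{eq:saturated} show that $e_w\in\mathcal Z$ for $w\notin Y$. In other words, all the functions in $\mathcal Z^\perp$ are supported on $Y$.

Assume that $F\not\subset\mathcal Z$. The projections onto $F$ and $\mathcal Z$ commute, so that there is a unit vector $h\in F\cap\mathcal Z^\perp$. The function $Gh$ belongs to $\mathcal Z^\perp$, and $|Gh|\geq\sqrt\lambda$ at some point of $D(A,3R)$. That point is within $5R$ of any $w\in D(A,R)$. By Proposition~\ref{prop:UC}(1), $Gh$ cannot vanish identically on $D(w,\eps)$. Hence every $w\in D(A,R)$ is within $\eps$ of $Y$.

Let $\LL$ be the invariant subspace generated by the $e_w$ with $w\in Y$. It contains the corresponding $g_w$, so that $\dist(g_w,\LL)\leq\eps$ on $D(A,R)$. It is orthogonal to $\one_A-\one_B$, because $E_N\F$ is saturated for all $\F\in\M$. Moreover, $\Delta$ is saturated and $Y$ is not empty, so that $\Delta=1$ on $A\times B$. This contradicts Proposition~\ref{prop:gleason}.

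We have proven that $F\subset\mathcal Z$. Summing over $B\neq A$ gives $u_{zA}\alpha(f)(y)(1-u_{zA})=0$ for $f\in F$. As $F$ is stable under complex conjugation, $\alpha(f)(y)$ commutes with $u_{zA}$. Thus $F\subset\CC(\A)$, where $\A$ is the commutant of $\{u_{zA}\mid z\in V\}$. Since $D(A',R)\subset D(A,5R/2)$, it follows from \eqref{eq:F} and Corollary~\ref{cor:algebra} that $\one_{A'}\in\CC(\A)$, which is the statement.
\end{proof}

\subsection{The main theorem}

Call \emph{components} the classes of the equivalence relation generated by $\varrho\leq R$. This relation is invariant, and components are unions of blocks.

\begin{lem}\label{lem:component}
For each component $Z$, there is a commutative von Neumann algebra $\A$ such that $\dist(g_x,\CC(\A)_2)=o(1)$ for all $x\in Z$.
\end{lem}

\begin{proof}
For a block $A$, let $\A_A$ be the von Neumann algebra generated by the $u_{yB}$ with $y\in V$ and $\varrho(A,B)\leq R/3$. It is commutative by Proposition~\ref{prop:local}. For such a block $B$, the algebra $\CC=\CC(\A_A)$ contains $\one_B$, hence also $G^*\one_B$. It therefore contains the average of the $g_w$ over $B$, which is within $o(1)$ of each of them. Consequently,
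\begin{equation}\label{eq:near}
\dist(g_w,\CC_2)=o(1)\qquad\text{for all }w\in D(A,R/3).
\end{equation}
Applying Proposition~\ref{prop:UC}(1) to the unit vectors orthogonal to $\CC_2$, we get $\dist(g_w,\CC_2)\leq\eps$ on $D(A,5R)$. By Corollary~\ref{cor:algebra}, $\one_B\in\CC$ whenever $\varrho(A,B)\leq2R$. It follows that $\A_{A'}\subset\A_A$ if $\varrho(A,A')\leq R$. By symmetry, $\A_A$ is the same for all blocks $A\subset Z$, and we conclude by \eqref{eq:near}.
\end{proof}

It remains to come back to the graph. This is where we use that $n$ is large.

\begin{lem}\label{lem:dense}
For every component $Z$ and every $w\in V$, there is $x\in Z$ with $\|g_x-\widehat\psi_w\|\leq\kappa+o(1)$.
\end{lem}

\begin{proof}
Let $Y_j(w)$ be the finite set of those $x$ such that $\|g_x-\widehat\psi_{w'}\|\leq\kappa$ for some $w'\in B(w,j)$. The relation $x\in Y_j(w)$ is invariant. The number $k_j$ of components meeting $Y_j(w)$ is the sum of $1/|Y_j(w)\cap Z_x|$ over $x\in Y_j(w)$, where $Z_x$ is the component of $x$. Hence it does not depend on $w$.

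For $j\leq\nu(R)+1$ and $x\in Y_j(w)$, Lemma~\ref{lem:psi}(2) gives $\|g_x-\widehat\psi_w\|\leq\kappa+o(1)$. Thus $k_j\leq\nu(R)$ by Proposition~\ref{prop:extremal}(3). As the sequence is non-decreasing, $k_j=k_{j+1}$ for some $j\leq\nu(R)$. If $w$ and $w'$ are adjacent, then $Y_j(w')\subset Y_{j+1}(w)$, so that every component meeting $Y_j(w')$ also meets $Y_j(w)$. Since $\Pi$ is connected, the set of components meeting $Y_j(w)$ is independent of $w$. By Proposition~\ref{prop:extremal}(2), it contains all the components.
\end{proof}

\begin{thm}\label{thm:main}
For every $K\geq1$ there is $n_0$ such that the following holds. Let $\Pi$ be a connected, locally finite, quantum vertex-transitive graph such that $v(3n)\leq Kv(n)$ for some $n\geq n_0$. Then every quantum automorphism of $\Pi$ acts classically on the blocks of $N_\psi$, which have diameter less than $8n$.
\end{thm}

\begin{proof}
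Otherwise, there is a sequence of counterexamples $(\Pi_i,n_i,u_i)$ with $n_i\to\infty$, to which the preceding results apply. Choose a component $Z$, and let $\A$ be given by Lemma~\ref{lem:component}. By Lemma~\ref{lem:dense}, for almost all $i$ we have $\dist(\widehat\psi_w,\CC(\A)_2)\leq2\kappa$ for every $w\in V$. By Lemma~\ref{lem:canonical}, $\CC(\A)$ contains $\one_B$ for every block $B$ of $N_\psi$. This means that all the projections $u_{yB}$ belong to the commutative algebra $\A$, a contradiction.
\end{proof}

\section{Further results and examples}\label{sec:further}

\subsection{Nilpotent structure}

Once the action on blocks is classical, it can be described by the following result \cite[Theorem 2.3]{TT}, which rests on \cite{BGT}.

\begin{thm}[Tessera--Tointon]\label{thm:TT}
For every $K$ there is $n_1$ with the following property. Let a connected, locally finite graph satisfy $v(3n)\leq Kv(n)$ for some $n\geq n_1$, and let $L$ be a transitive group of automorphisms. Then $L$ has a normal subgroup $L_0$ whose orbits have diameter $O_K(n)$, such that $L/L_0$ acts faithfully on the set of these orbits with stabilizers of order $O_K(1)$. Moreover, $L/L_0$ has a nilpotent normal subgroup of rank, step and index $O_K(1)$, and the graph is $(1,O_K(n))$-quasi-isometric to a locally finite Cayley graph of $L/L_0$.
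\end{thm}

Here, a $(1,C)$-quasi-isometry changes distances by at most $C$ and has $C$-dense image.

\begin{thm}\label{thm:nilpotent}
For every $K\geq1$ there is $n_0$ such that the following holds. Let $\Pi$ be a connected, locally finite, quantum vertex-transitive graph such that $v(3n)\leq Kv(n)$ for some $n\geq n_0$. Then there are a block system with blocks of diameter $O_K(n)$ and a transitive group $\Lambda$ of permutations of the blocks such that
\begin{enumerate}
\item for every quantum automorphism $u$, there are projections $(\pi_\gamma)_{\gamma\in\Lambda}$ summing to $1$ with $u_{AB}=\sum_{\gamma(A)=B}\pi_\gamma$ for all blocks $A,B$;
\item $\Lambda$ has stabilizers of order $O_K(1)$ and a nilpotent normal subgroup of rank, step and index $O_K(1)$;
\item $\Pi$ is $(1,O_K(n))$-quasi-isometric to a locally finite Cayley graph of $\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
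Let $\overline\Pi$ be the graph on the blocks of $N_\psi$ in which two distinct blocks are adjacent if some edge joins them. By Lemma~\ref{lem:canonical}(1), the number of neighbors of a vertex in a given block only depends on its own block. Paths of $\overline\Pi$ can thus be lifted from any starting vertex. It follows that $\Pi\to\overline\Pi$ is a $(1,8n)$-quasi-isometry mapping balls onto balls of the same radius. Hence $\overline v(3n)/\overline v(n)\leq v(11n)/v(n)\leq K^9$.

By Theorem~\ref{thm:main}, the entries $u_{AB}$ generate a commutative C*-algebra. They form a quantum automorphism of $\overline\Pi$, because adjacency of blocks is an invariant relation. Let $\omega$ be a character of this algebra with $\omega(u_{AB})=1$ for some $A,B$. For any block $A'$, the sums $\sum_{B'}u_{AB}u_{A'B'}$ and $\sum_{B'}u_{AB}u_{B'A'}$ are finite and equal to $u_{AB}$. Thus $(\omega(u_{A'B'}))$ is the matrix of an automorphism of $\overline\Pi$ sending $A$ to $B$. In particular, $L=\Aut(\overline\Pi)$ is transitive, and any relation invariant under $L$ is preserved by all the quantum automorphisms of $\Pi$.

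We apply Theorem~\ref{thm:TT} to $\overline\Pi$ and $L$, take the orbits of $L_0$ as new blocks and set $\Lambda=L/L_0$. This gives (2) and (3). For new blocks $A,B$, the characters of the algebra generated by the products $u_{AB}u_{A'B'}$ are given by elements $\gamma\in\Lambda$ with $\gamma(A)=B$, and there are finitely many of these. Its minimal projections, for fixed $A$ and varying $B$, are the non-zero $\pi_\gamma$ in (1).
\end{proof}

\subsection{Graphs of large diameter}

As in the classical case \cite{BT,TT}, the doubling condition follows from a single volume estimate.

\begin{cor}\label{cor:onescale}
For all $k>0$ and $s\in(0,1)$ there is $n_0$ such that the following holds. If a connected, locally finite, quantum vertex-transitive graph satisfies $v(n)\leq n^kv(1)$ for one $n\geq n_0$, then the conclusions of Theorem~\ref{thm:nilpotent} hold with $O_K(n)$ replaced by $n^s$ and $O_K(1)$ by $O_{k,s}(1)$.
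\end{cor}

\begin{proof}
There are at least $\frac s5\log_3n$ radii of the form $r=3^j\lceil n^{s/4}\rceil$ below $n^{s/2}$, and the product of the corresponding ratios $v(3r)/v(r)$ is at most $n^k$. One of these ratios is therefore at most $3^{5k/s}$, and we apply Theorem~\ref{thm:nilpotent} at that radius.
\end{proof}

This covers infinite graphs of polynomial growth. Taking $n=\diam\Pi$, it also covers finite graphs with $\diam\Pi\geq(|V|/v(1))^{1/k}$ and large diameter. We can then identify the spaces that such graphs approximate.

\begin{cor}
Let $(\Pi_i)$ be finite connected quantum vertex-transitive graphs with $|V_i|\to\infty$ and $\diam\Pi_i\geq|V_i|^{\delta}$ for some $\delta>0$. After rescaling by the diameter, a subsequence converges in the Gromov--Hausdorff sense to a finite-dimensional torus with an invariant Finsler metric.
\end{cor}

\begin{proof}
For vertex-transitive graphs, this is \cite[Theorem 1]{BFT}. By the proofs of Corollary~\ref{cor:onescale} and Theorem~\ref{thm:nilpotent}, $\Pi_i$ is $(1,o(\diam\Pi_i))$-quasi-isometric to a vertex-transitive graph with at most $|V_i|$ vertices.
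\end{proof}

Let us now go back to compact quantum groups. Call an ergodic action on a finite set $V$ \emph{primitive} if $\C$ and $C(V)$ are the only unital C*-subalgebras of $C(V)$ which are stable under it. Cyclic groups of prime order act primitively on graphs whose diameter is proportional to $|V|$. Nothing of the kind happens for genuine quantum groups.

\begin{cor}
For every $\delta>0$ there is $C>0$ with the following property. If a compact quantum group $\G$ which is not a group acts faithfully and primitively on a finite set $V$, then every connected graph on $V$ preserved by $\G$ satisfies
\[
\diam\Pi\leq C\,\big(|V|/v(1)\big)^\delta.
\]
\end{cor}

\begin{proof}
Let $K=3^{1/\delta}$ and let $n_0$ be given by Theorem~\ref{thm:main}. Assume that $v(3n)\leq Kv(n)$ for some $n$ with $n_0\leq n\leq\diam\Pi/8$. Then $C(V/N_\psi)$ is a stable subalgebra different from $\C$, hence equals $C(V)$. The coefficients of the action thus commute, a contradiction. If $j\geq0$ is least such that $\diam\Pi<8\cdot3^jn_0$, we therefore have $|V|\geq K^jv(1)$. The result follows with $C=8n_0$.
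\end{proof}

\subsection{Examples}

We conclude with two examples showing the limits of Theorem~\ref{thm:main}.

\begin{ex}
Glue $N\geq4$ paths of length $\ell$ at one endpoint. The resulting graph satisfies $|B(x,3n)|\leq K|B(x,n)|$ for all $x$ and $n$, with $K$ depending only on $N$. It carries an action of $S_N^+$ of Huang type \cite{Huang,FTW}. If an invariant partition has blocks of diameter less than $2\ell$, then the $N$ free endpoints lie in distinct blocks, on which $S_N^+$ acts in the standard way. Transitivity is therefore needed.
\end{ex}

\begin{ex}
Let $\Pi$ be the Cartesian product of $\Z$ with $n$ copies of the complete graph $K_4$. For large $n$, more than half of the vertices of $K_4^n$ are within $7n/8$ of a given one. Hence $v(n)\geq4^nn/16$, while $v(3n)\leq4^n(6n+1)$. The quantum group $S_4^+$ acts on each factor $K_4$. A block system either merges or separates the four vertices of a fiber of that factor, and in the second case the action on blocks is not classical. Blocks on which all quantum automorphisms act classically thus contain a copy of $K_4^n$ and have diameter at least $n$. The bound $8n$ is therefore optimal up to the value of the constant.
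\end{ex}

\begin{thebibliography}{99}

\bibitem{Banica} T. Banica, \emph{Quantum automorphism groups of homogeneous graphs}, J. Funct. Anal. \textbf{224} (2005), 243--280.

\bibitem{BBC} T. Banica, J. Bichon and G. Chenevier, \emph{Graphs having no quantum symmetry}, Ann. Inst. Fourier \textbf{57} (2007), 955--971.

\bibitem{BFT} I. Benjamini, H. Finucane and R. Tessera, \emph{On the scaling limit of finite vertex transitive graphs with large diameter}, Combinatorica \textbf{37} (2017), 333--374.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES \textbf{116} (2012), 115--221.

\bibitem{BT} E. Breuillard and M. Tointon, \emph{Nilprogressions and groups with moderate growth}, Adv. Math. \textbf{289} (2016), 1008--1055.

\bibitem{CG} A. Chirvasitu and D. Goswami, \emph{Existence and rigidity of quantum isometry groups for compact metric spaces}, Comm. Math. Phys. \textbf{380} (2020), 723--754.

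\bibitem{FTW} A. Freslon, F. Taipe and S. Wang, \emph{Classical actions of quantum permutation groups}, arXiv preprint (2023).

\bibitem{Frisch} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\bibitem{Gleason} A. Gleason, \emph{Groups without small subgroups}, Ann. of Math. \textbf{56} (1952), 193--212.

\bibitem{Goswami} D. Goswami, \emph{Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds}, Adv. Math. \textbf{369} (2020), 107181.

\bibitem{GJ} D. Goswami and S. Joardar, \emph{Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds}, Geom. Funct. Anal. \textbf{28} (2018), 146--178.

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--78.

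\bibitem{Hrushovski} E. Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. \textbf{25} (2012), 189--243.

\bibitem{Huang} H. Huang, \emph{Faithful compact quantum group actions on connected compact metrizable spaces}, J. Geom. Phys. \textbf{70} (2013), 232--236.

\bibitem{KP} B. Kirchheim and D. Preiss, \emph{Uniformly distributed measures in Euclidean spaces}, Math. Scand. \textbf{90} (2002), 152--160.

\bibitem{LMR} M. Lupini, L. Man\v{c}inska and D. Roberson, \emph{Nonlocal games and quantum permutation groups}, J. Funct. Anal. \textbf{279} (2020), 108592.

\bibitem{Marashdeh} M. Marashdeh, \emph{Two-basepoint Terwilliger algebras and the quantum symmetry of prime-order circulants}, arXiv:2609.00462.

\bibitem{RV} L. Rollier and S. Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, Int. Math. Res. Not. (2024); arXiv:2209.03770.

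\bibitem{Sanders} T. Sanders, \emph{On a nonabelian Balog--Szemer\'edi-type lemma}, J. Aust. Math. Soc. \textbf{89} (2010), 127--132.

\bibitem{Schmidt} S. Schmidt, \emph{On the quantum symmetry of distance-transitive graphs}, Adv. Math. \textbf{368} (2020), 107150.

\bibitem{TT} R. Tessera and M. Tointon, \emph{A finitary structure theorem for vertex-transitive graphs of polynomial growth}, Combinatorica \textbf{41} (2021), 263--298; arXiv:1908.06044.

\bibitem{Trofimov} V. Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb. \textbf{51} (1985), 405--417.

\bibitem{Wang} S.Z. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

\end{thebibliography}

\end{document}
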